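\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\proof}{\par\noindent{\bf Proof: }}
\newcommand{\QED}{\quad\rule{4pt}{8pt}\par\medskip}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\title{Savage's Theorem for Partially Ordered Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Savage's expected utility theorem is extended to preferences that leave some acts incomparable. A finite list of postulates is shown to characterize unanimity over a compact set of probability--utility pairs whose probabilities are diffuse and have the same null events. No lotteries, topology on consequences, equally likely events or cancellation scheme are assumed. Almost equally likely partitions are derived from the Borsuk--Ulam theorem. One postulate retains a weak form of completeness. Without it, no finite list of local postulates valid for multiple priors guarantees even one probability that agrees with the preferences.
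\end{abstract}

\section{INTRODUCTION}
Savage~\cite{Savage} derived a probability and a utility from preferences among acts alone. No lottery is given in advance, and the consequences form a bare set. His first postulate demands that any two acts be comparable. He asked what would remain of the theory if some pairs were incomparable, and guessed that the inquiry ``would prove a blind alley''. Lehmann~\cite{Lehmann} took up the question, characterized the resulting relations among events, and left their utility theory open.

The answer one hopes for is that the decider entertains a set of probability--utility pairs, and prefers one act to another when all the pairs agree. Results of this kind have been obtained in three ways. Each assumes something that Savage did without.
\begin{itemize}
\item One may assume that acts can be mixed, as in~\cite{AA}. This is the route of Aumann~\cite{Aumann}, Bewley~\cite{Bewley}, Seidenfeld, Schervish and Kadane~\cite{SSK}, Nau~\cite{Nau}, Ok, Ortoleva and Riella~\cite{OOR}, Galaabaatar and Karni~\cite{GK}, and Riella~\cite{Riella}. The subjective mixtures of~\cite{GMMS} dispense with lotteries but need a continuum of consequences.
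\item One may assume that every event splits into two exactly equally likely parts, as Nehring~\cite{Nehring} does for likelihood relations. This fails for very ordinary beliefs. If the priors are the normal laws of variance $1$ and mean in $[0,1]$, no event has probability $1/2$ under all of them, because this family is statistically complete.
\item One may assume an infinite sequence of cancellation conditions, in the manner of~\cite{KPS,Scott}. This is done for likelihood relations by R\'{\i}os Insua~\cite{Rios} and by Alon and Lehrer~\cite{AL}. Such conditions assert that preferences may be added up, which is the main thing Savage proves.
\end{itemize}
Chu and Halpern~\cite{CH} treat partial orders through expectations that need not be numerical. Additive separability without completeness is also the subject of a working paper by Borie~\cite{Borie}, which I have not been able to compare with the present results.

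This paper obtains the representation with none of the three assumptions. Both beliefs and tastes may be incomplete. The main substitute for completeness says that, for any tolerance, acts fall into finitely many classes within which they are comparable up to that tolerance. Theorem~\ref{main} is the representation for finite-valued acts, and Theorem~\ref{all} extends it to arbitrary acts when there are a best and a worst consequence. I know of no earlier theorem of this kind in Savage's framework.

Theorem~\ref{blind} shows the sense in which Savage's guess was right. For every $k$ there are preferences, satisfying all the other postulates, that look like a well-behaved multiple-prior model around any $k$ events and yet agree with no probability at all.

Two ideas are borrowed. Bisection by the Borsuk--Ulam theorem is due to Hobby and Rice~\cite{HR} and Alon and West~\cite{AW} for measures, and Farah and Solecki~\cite{FS} used that theorem for submeasures. Here it is applied before any number is available. Strengthening state independence so that it acts on extreme points follows~\cite{Nau,GK}.

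\section{PARTIAL PREFERENCES AMONG ACTS}
$S$ is a set of states with an algebra of events, and $F$ is a set of consequences. Partitions are finite and consist of events, called cells. Until Section~\ref{further}, an act is a function from $S$ to $F$ that is constant on the cells of some partition. Consequences are identified with constant acts. The act $f_A g$ equals $f$ on $A$ and $g$ on the complement $\bar A$.

We read $f\le g$ as: $g$ is preferred or indifferent to $f$. An event $A$ is {\em null} iff $f_A h\le g_A h$ for all $f,g,h$. Two consequences $c,d$ are fixed throughout, as reference prizes.

The first postulate is the weakening of P1 that Savage suggested.
\begin{description}
\item[(A1)] The relation $\le$ is reflexive and transitive.
\end{description}
The second is a symmetric form of the Sure Thing Principle.
\begin{description}
\item[(A2)] If $h_A f\le k_A g$ and $k_A f\le h_A g$, then $l_A f\le l_A g$ for every act $l$.
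\end{description}
If $g$ wins whichever way $h$ and $k$ are allotted on $A$, it wins when neither side is favored there. The case $h=k$ is Savage's P2. For complete preferences P2 implies (A2), since one of the two allotments does not favor $g$.

The next two postulates take the places of P3 and P4. In them $a,b,z$ are consequences.
\begin{description}
\item[(A3)] If $a\le b$, then $a_A f\le b_A f$.
\item[(A4)] If $a\le z\le b$, $a_A f\le a_B g$ and $b_A f\le b_B g$, then $z_A f\le z_B g$.
\end{description}
In (A4) one act pays a prize on $A$ and the other pays the same prize on $B$. A preference that holds for a low prize and for a high prize must hold for the prizes in between. Postulates P5 and P6 are kept, with Savage's own reading of strict preference as the failure of $\le$.
\begin{description}
\item[(A5)] $d\le c$ and $c\not\le d$.
\item[(A6)] If $f\not\le g$ and $z\in F$, there is a partition of $S$ such that $z_E f\not\le g$ and $f\not\le z_E g$ for every cell $E$.
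\end{description}

\begin{definition}
A finitely additive probability is {\em diffuse} iff $S$ has partitions into cells of arbitrarily small probability. A {\em pair} $(p,u)$ consists of a diffuse probability $p$ and a function $u:F\to\mathbb R$ with $u(d)=0$ and $u(c)=1$. A non-empty set $\cM$ of pairs {\em represents} $\le$ iff
\[
f\le g\iff \int u\circ f\,dp\le\int u\circ g\,dp\quad\text{for all }(p,u)\in\cM .
\]
Pairs carry the topology of uniform convergence over events for $p$ and pointwise convergence for $u$.
\end{definition}

Every relation represented by a set of pairs satisfies (A1)--(A6). Indeed (A1)--(A5) can be checked one pair at a time, and for (A6) one uses a single pair that witnesses $f\not\le g$.

Three more postulates record what is retained of completeness.
\begin{description}
\item[(C1)] Any two consequences have a common upper bound and a common lower bound in $F$.
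\item[(C2)] If $B$ is non-null and $a,b\in F$, there is a partition of $S$ such that $a_E d\le b_E(c_B d)$ for every cell $E$.
\item[(C3)] If $B$ is non-null and $Z\subseteq F$ is finite, the acts with values in $Z$ can be sorted into finitely many classes so that, for $f,g$ in the same class, $d_B f\le c_B g$ or $d_B g\le c_B f$.
\end{description}
Postulate (C1) is weaker than the usual assumption of a best and a worst consequence. Postulate (C2) says that a gain on a non-null event outweighs a loss on a small enough event. In (C3) the tolerance is a bonus, $c$ instead of $d$, paid on $B$.

All three are immediate in Savage's theory: (C1) is trivial, (C2) is P6 applied twice to $d<c_B d$, and (C3) holds with a single class. None of them asserts that any two events are equally likely.

\section{DIVIDING EVENTS}\label{dividing}
In this section and the next we assume all the postulates except (A4) and (A6).

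Let $[z]$, for $z\in F$, be the basis of a real vector space. The {\em trade} from $f$ to $g$ is the function
\[
[g]-[f]:\ s\mapsto[g(s)]-[f(s)].
\]
It determines $f$ and $g$ wherever they differ. By the case $h=k$ of (A2), the truth of $f\le g$ therefore depends only on the trade. Let $\cD$ be the set of trades for which it is true, and put $e=[c]-[d]$. Vectors are identified with constant functions.

By (C1), any finite set of consequences lies in a finite set $Z$ that contains $c$, $d$, a least element $\bot$ and a greatest element $\top$. Fix such a $Z$ and put $t=[\top]-[\bot]$. A {\em $Z$-trade} is a trade between acts with values in $Z$. Postulates (A1), (A2) and (A3) give three rules.
\begin{description}
\item[(R1)] If $x,y\in\cD$ have disjoint supports, then $x+y\in\cD$.
\item[(R2)] If trades $x,y$ have disjoint supports and $x+y,\ x-y\in\cD$, then $x\in\cD$.
\item[(R3)] A preference $f\le g$ survives if $f$ is lowered and $g$ is raised state by state. In particular, for a $Z$-trade $x$,
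\[
x1_{\bar B}-t1_B\in\cD\ \Rightarrow\ x\in\cD\ \Rightarrow\ x1_{\bar B}+t1_B\in\cD .
\]
\end{description}
Write $A\preceq B$ for $\top_A\bot\le\top_B\bot$, that is, for $t(1_B-1_A)\in\cD$. This is a pre-order that extends inclusion.

\begin{lemma}\label{small}
\begin{enumerate}
\item $A$ is null iff $A\preceq\emptyset$. Subevents and finite unions of null events are null.
\item Given non-null $B_1,\dots,B_n$, some partition of $S$ has every cell $\preceq$ every $B_i$. Hence every non-null event contains a non-null event that is $\preceq$ every $B_i$.
\item A non-null event can be split into any finite number of non-null events.
\end{enumerate}
\end{lemma}
\proof
Let $B$ be non-null. By (C2) with $a=\top$, $b=\bot$, and by (R3), there is a partition whose cells satisfy $E\preceq B-E$.

If $B\preceq\emptyset$, all these cells are $\preceq\emptyset$. Then (R1) gives $\top\le\bot$, contradicting (A5). Conversely, a null event is clearly $\preceq\emptyset$. With (R1), this proves part 1. For part 2, take a common refinement. For part 3, choose a cell $E$ with $E\cap B$ non-null. Since $E\cap B\preceq B-E$, the event $B-E$ is non-null too. Now repeat.
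\QED

Errors will be paid for with bonuses on events set aside for the purpose.

\begin{definition}
Let $B$ be split into $q$ non-null events, called {\em tokens}. A $Z$-trade $x$ that vanishes on $B$ {\em costs} $k$, where $0\le k\le q$, iff $x+t1_U\in\cD$ for every union $U$ of $k$ tokens.
\end{definition}
By (R3), a trade that costs $k$ also costs any larger number up to $q$.

\begin{lemma}\label{cost}
The following hold for $Z$-trades that vanish on $B$.
\begin{enumerate}
\item If $B_0\subseteq B$ is $\preceq$ every token and $x+t1_{B_0}\in\cD$, then $x$ costs $1$.
\item If $[g]-[f]$ costs $k$, $[h]-[g]$ costs $l$, and $k+l\le q$, then $[h]-[f]$ costs $k+l$. In particular, costs add over disjoint supports.
\item If $x,y$ have disjoint supports and both $x+y$ and $x-y$ cost $k$, then $x$ costs $k$.
\end{enumerate}
\end{lemma}
\proof
Take all acts equal to $\bot$ on $B$. In part 1, with $x=[g]-[f]$, we have $f\le\top_{B_0}g\le\top_U g$ for every token $U$. In part 2, $f\le\top_U g\le\top_{U\cup U'}h$ for disjoint unions $U,U'$ of $k$ and $l$ tokens. Part 3 is (R2) applied to $x+t1_U$ and $y$.
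\QED

For pairwise disjoint events $H,H',B$, write $H\approx_B H'$ iff
\[
([a]-[b])(1_H-1_{H'})+t1_B\in\cD\quad\text{for all }a,b\in Z .
\]
Thus a bonus on $B$ pays for any exchange of prizes between $H$ and $H'$. With complete preferences one finds such events by moving small pieces from the more likely event to the less likely one. Here neither event need be the more likely, and a different argument is required.

\begin{lemma}\label{half}
If $B$ is non-null and disjoint from $A$, then $A$ can be split into two events $H\approx_B H'$.
\end{lemma}
\proof
We may assume $A\ne\emptyset$. Split $B$ into four tokens, and take a non-null $B_0\subseteq B$ that is $\preceq$ each of them. Let (C3), for $B_0$ and $Z$, give $k$ classes, and put $n=(k+1)|Z|^2$.

Split each token into $n$ non-null parts. Partition $A$ into non-empty cells $E_1,\dots,E_J$, each $\preceq$ all these parts. By (R1), a union of at most $n$ cells is $\preceq$ every token. From (R3) and Lemma~\ref{cost} we get two facts about $Z$-valued acts $f,g$ that equal $\bot$ outside $A$.
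\begin{itemize}
\item[(a)] If they differ on at most $n$ cells, then $[g]-[f]$ costs $1$.
\item[(b)] If they are in the same class, then $[g]-[f]$ or $[f]-[g]$ costs $1$.
\end{itemize}

Let $\sigma=(\sigma_0,\dots,\sigma_n)$ be a point of the unit sphere of $\mathbb R^{n+1}$. Cut $[0,J]$ into consecutive intervals $I_0,\dots,I_n$ of lengths $J\sigma_i^2$, and put
\[
\theta_j(\sigma)=\sum_i\operatorname{sign}(\sigma_i)\,\bigl|I_i\cap[j-1,j]\bigr|,\qquad j=1,\dots,J .
\]
Each $\theta_j$ is continuous and odd, and $\theta_j(\sigma)=\pm1$ for all but at most $n$ indices $j$.

Call a union $H$ of cells a {\em rounding} of $\sigma$ if $\theta_j(\sigma)\ge0$ for the cells in $H$ and $\theta_j(\sigma)\le0$ for the others. Every $\sigma$ has a rounding, and two roundings of $\sigma$ differ on at most $n$ cells. If $H$ rounds $\sigma$, then $A-H$ rounds $-\sigma$.

For $a,b\in Z$, let $f_H^{ab}$ equal $a$ on $H$, $b$ on $A-H$, and $\bot$ elsewhere. To each ordered pair $(a,b)$ attach $k+1$ families of unions of cells. For each of the $k$ classes take the family of those $H$ for which $f_H^{ab}$ is in the class. The last family is
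\[
\mathcal G^{ab}=\{H:\ [f_H^{ab}]-[f_{A-H}^{ab}]\text{ costs }2\}.
\]
For each of these $n$ families, the points of the sphere that have a rounding in the family form a closed set. The distances to these sets define a continuous map into $\mathbb R^n$, where the distance to an empty set is taken to be $1$. By the Borsuk--Ulam theorem, this map takes the same value at some $\sigma$ and at $-\sigma$. Hence each family contains a rounding of $\sigma$ iff it contains a rounding of $-\sigma$.

Let $H$ round this $\sigma$, and put $H'=A-H$. Fix $a,b$ and drop the superscripts. Some rounding $G$ of $-\sigma$ has $f_G$ in the class of $f_H$, and $G$ differs from $H'$ on at most $n$ cells. By (a) and (b), $H$ or $H'$ belongs to $\mathcal G$. In either case $\mathcal G$ contains a rounding $G'$ of $\sigma$. The three steps of the chain
\[
f_{H'},\quad f_{A-G'},\quad f_{G'},\quad f_H
\]
cost $1$, $2$ and $1$. So $[f_H]-[f_{H'}]=([a]-[b])(1_H-1_{H'})$ costs $4$, as required.
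\QED

\begin{lemma}\label{equi}
If $B$ is non-null and disjoint from $A$, and $N$ is a power of $2$, then $A$ can be split into $N$ events that are pairwise $\approx_B$.
\end{lemma}
\proof
The case $N=1$ is trivial. Suppose $A_1,\dots,A_N$ is such a splitting. Split $B$ into two tokens, and take a non-null $B_0\subseteq B$ that is $\preceq$ both. By Lemma~\ref{half}, split each $A_i$ into $H_i\approx_{B_0}H_i'$. For $r=[a]-[b]$, the trades $\pm r(1_{H_i}-1_{H_i'})$ cost $1$.

For $i\ne j$, put $x=r(1_{H_i}-1_{H_j})$ and $y=r(1_{H_i'}-1_{H_j'})$. Then $x+y$ costs $2$ because $A_i\approx_B A_j$, and $x-y$ costs $1+1$. So $x$ costs $2$. The two halves of each $A_i$ play symmetric roles, so all $2N$ events are pairwise $\approx_B$.
\QED

\section{CANCELLATION}
We now show that preferences may be added up and divided, even when their supports overlap. The first lemma needs a bonus. The second needs only an unused event, and the third needs neither.

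\begin{lemma}\label{bonus}
Let $x,y_1,\dots,y_m$ be $Z$-trades that vanish on a non-null event $B$. If all $y_i\in\cD$ and $Mx=y_1+\dots+y_m$, where $M$ is a power of $2$, then $x+t1_B\in\cD$.
\end{lemma}
\proof
Write $x=[g]-[f]$ and $y_i=[g_i]-[f_i]$. Partition $\bar B$ into $\rho\ge1$ events, the {\em rows}, on which all these acts are constant. Let $N\ge M+m|Z|$ be a power of $2$, and put $\kappa=\rho N$. Split $B$ into $(2m+1)\kappa N$ tokens, and take a non-null $B_0\subseteq B$ that is $\preceq$ all of them.

By Lemma~\ref{equi}, split each row into $N$ cells that are pairwise $\approx_{B_0}$. The $j$-th {\em column} is the union of the $j$-th cells. Consider acts that assign an element of $Z$ to each cell and equal $\bot$ on $B$. Exchanging two entries of a row costs $1$. Hence any {\em rearrangement}, that is, any permutation of entries within rows, costs $\kappa$.

We first shrink $y_i$ to one column. Suppose $y_i1_G$ costs $\kappa$, where $G$ is the disjoint union of two sets $G',G''$ of equally many columns. The trade $y_i1_{G'}-y_i1_{G''}$ is a rearrangement. By part 3 of Lemma~\ref{cost}, $y_i1_{G'}$ costs $\kappa$. Starting from $G=\bar B$, we conclude that the restriction of $y_i$ to the first column costs $\kappa$.

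Now let $G$ be any union of $M$ columns. Take an act $h$ of the above kind that equals $f$ on $G$ and has each element of $Z$ at least $m$ times in each row. For $i=1,\dots,m$, rearrange the current act so that its first column shows $f_i$, and then replace that column by $g_i$. This is possible because each step removes only one entry from each row.

In each row, the vector of multiplicities of the entries has now changed by the value of $\sum y_i=Mx$ there. One more rearrangement therefore yields $g_G h$. So $x1_G$ costs $(2m+1)\kappa$. Add this over $N/M$ disjoint choices of $G$.
\QED

For an event $R$, let $\cK_R$ be the convex cone generated by the $Z$-trades in $\cD$ that vanish on $R$.

\begin{lemma}\label{room}
Let $A$ and $R$ be disjoint non-null events, and let $x$ be a $Z$-trade that vanishes on $R$. If $x-\varepsilon t1_A\in\cK_R$ for some $\varepsilon>0$, then $x\in\cD$.
\end{lemma}
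\proof
Split $A$ into $k>1/\varepsilon$ non-null parts. Choose disjoint non-null $B,B'\subseteq R$ such that $B'$ is $\preceq$ each part and $B\preceq B'$. Then $t1_A-kt1_{B'}\in\cK_B$. Partitioning $\bar B$ into $n$ cells $\preceq A$ gives $nt1_A-t1_{\bar B}\in\cK_B$. Hence the trade $x'=x-t1_{B'}$ can be written as
\[
x'=\sum_i\lambda_i y_i+\eta\,t1_{\bar B},\qquad \lambda_i\ge0,\quad\eta=(\varepsilon-1/k)/n>0,
\]
with $Z$-trades $y_i\in\cD$ that vanish on $B$.

Replace the $\lambda_i$ by nearby non-negative dyadic rationals $\lambda_i'$. The remainder $x'-\sum\lambda_i'y_i$ vanishes on $B$. Each of its finitely many values $v=\sum_z v_z[z]$ on $\bar B$ is close to $\eta t$, and has dyadic coordinates with sum zero. With $z$ ranging over $Z-\{\bot,\top\}$,
\[
v=\sum_z v_z^+([z]-[\bot])+\sum_z v_z^-([\top]-[z])+\Bigl(v_\top-\sum_z v_z^-\Bigr)t .
\]
All coefficients here are non-negative and dyadic. The three kinds of vectors, restricted to any event, are in $\cD$ by (R3).

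Clearing denominators and applying Lemma~\ref{bonus} gives $x-t1_{B'}+t1_B\in\cD$. Write $x=[g]-[f]$ with $f=g=\bot$ on $R$. Then $\top_{B'}f\le\top_B g\le\top_{B'}g$, so $x\in\cD$.
\QED

Let $\cL$ be the vector space spanned by all trades, and let $\cK$ be the convex cone generated by $\cD$. We shall use the identity
\begin{equation}\label{dominate}
([g]-[f]+t)1_B=([g]-[\bot])1_B+([\top]-[f])1_B .
\end{equation}
For $Z$-valued $f,g$, both terms on the right are in $\cD$. Also, (C2) with $B=S$ gives a partition into some number $n$ of cells with $e1_{\bar E}-t1_E\in\cD$. Adding these trades and the trades $e1_E$, we find that
\begin{equation}\label{unit}
ne-t\text{ is a sum of $Z$-trades in }\cD .
\end{equation}

\begin{lemma}\label{cancel}
If $x$ is a trade and $x-\varepsilon e\in\cK$ for some $\varepsilon>0$, then $x\in\cD$.
\end{lemma}
\proof
Choose $Z$ to contain all the consequences involved. By (\ref{unit}),
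\[
x=\sum_i\lambda_i y_i+\eta t,\qquad\lambda_i\ge0,\quad\eta>0,
\]
with $Z$-trades $y_i\in\cD$. Put $\Lambda=\sum\lambda_i$ and choose an integer $k$ with $\eta(k-1)\ge4(\Lambda+1)$. Take disjoint non-null events $C_1,\dots,C_k,G',G'',B$, with $B\preceq$ each of the others. Put $C=\bigcup C_j$ and $G=G'\cup G''$.

Partition $\bar B$ into cells on which $1_C$, $1_G$ and all $y_i$ are constant. Halve each cell by Lemma~\ref{half}, using a separate non-null part of $B$ for each. By (R1), this splits $\bar B$ into $H$ and $H'$ so that
\begin{equation}\label{balance}
\pm y(1_H-1_{H'})+t1_B\in\cD\quad\text{for }y=y_i,\ t1_C,\ t1_G .
\end{equation}

The event $R=G\cap H'$ is non-null. Otherwise (\ref{balance}) would give
\[
G\preceq G\cap H\preceq R\cup B\preceq B\preceq G',
\]
and hence $G''\preceq\emptyset$. By symmetry $G\cap H$ is non-null, and so is $H$.

By (R3), $y_i(1_H+1_{H'})+t1_B\in\cD$. With (\ref{balance}) and (R2), this gives $y_i1_H+t1_B\in\cD$. Let $\tilde x$ be either $x1_H$ or $x1_{H\cup B}$. Summing with weights $\lambda_i$, and adding $t1_B$ or (\ref{dominate}) respectively, we obtain
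\begin{equation}\label{first}
\tilde x-\eta t1_H+(\Lambda+1)t1_B\in\cK_R .
\end{equation}
Moreover,
\begin{equation}\label{second}
2t1_H-(k-1)t1_B=\sum_j t(1_{C_j}-1_B)+t(1_{C\cap H}-1_{C\cap H'}+1_B)+2t1_{H-C}
\end{equation}
belongs to $\cK_R$. Add to (\ref{first}) the product of (\ref{second}) by $\eta/4$, and then a suitable non-negative multiple of $t1_B$. The result is $\tilde x-(\eta/2)t1_H\in\cK_R$. By Lemma~\ref{room}, $\tilde x\in\cD$.

Thus $x1_{H\cup B}\in\cD$ and, by symmetry, $x1_{H'}\in\cD$. Rule (R1) gives $x\in\cD$.
\QED

\section{PROBABILITY AND UTILITY}
Let $\cW$ be the set of linear functionals $w$ on $\cL$ that are non-negative on $\cD$ and satisfy $w(e)=1$. It carries the topology of pointwise convergence. Each $w$ is a state-dependent expected utility: $w([f]-[d])=\sum_z\mu_z(f^{-1}(z))$, where $\mu_z(A)=w(([z]-[d])1_A)$ is additive.

The first theorem does not use (A4). It is therefore available to those who, like Lehmann, reject P4.

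\begin{theorem}\label{sandwich}
Assume (A1)--(A3), (A5) and (C1)--(C3). Then $\cW$ is non-empty, convex and compact. With $L(\xi)=\min_{w\in\cW}w(\xi)$, every trade $x$ satisfies
\[
L(x)>0\ \Rightarrow\ x\in\cD\ \Rightarrow\ L(x)\ge0 .
\]
\end{theorem}
\proof
By (\ref{dominate}) and (\ref{unit}), each $\xi\in\cL$ has $ne\pm\xi\in\cK$ for some $n$. So the closed convex set $\cW$ is pointwise bounded, hence compact. We have $-e\notin\cK$, since otherwise Lemma~\ref{cancel} would give $-e\in\cD$, contradicting (A5).

The function $\xi\mapsto\sup\{r:\xi-re\in\cK\}$ is therefore finite and superlinear, and $\cW$ is the set of linear functionals that dominate it. By the Hahn--Banach theorem, $\cW$ is non-empty and this function equals $L$. The first implication is now Lemma~\ref{cancel}. The second holds by definition.
\QED

Put $\|\xi\|=\max_{w\in\cW}|w(\xi)|$, and define
\[
p_w(A)=w(e1_A),\qquad u_w(z)=w([z]-[d]).
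\]
If $E$ is $\preceq$ each of $n$ disjoint events, then $p_w(E)\le\|t1_E\|\le\|t\|/n$. By Lemma~\ref{small}, each $p_w$ is a diffuse probability, and there are non-null events $B$ with $\|t1_B\|$ arbitrarily small.

If $B$ is null, then $p_w(B)=0$. If $B$ is non-null, then $p_w(B)>0$, by part 2 of Lemma~\ref{small} for $Z=\{c,d\}$. So all the $p_w$ have the same null events.

The next lemma supplies approximate lotteries.

\begin{lemma}\label{fair}
Given trades $x_1,\dots,x_n$, a power $N$ of $2$, and $\varepsilon>0$, there is a partition $S_1,\dots,S_N$ of $S$ with $\|x_i1_{S_j}-x_i/N\|\le\varepsilon$ for all $i,j$. Hence every convex combination of trades is a $\|\cdot\|$-limit of trades.
\end{lemma}
\proof
Let the $x_i$ be $Z$-trades, constant on the $\rho$ cells of a partition. Take a non-null $B$ with $(\rho+1)\|t1_B\|\le\varepsilon$. For each cell $A$, split $A-B$ into $N$ events $A_j$ as in Lemma~\ref{equi}. Let $S_j$ be the union of the $j$-th events, with $B$ added to $S_1$. The estimate follows because $\|x_i1_{A_j}-x_i1_{A_l}\|$ and $\|x_i1_B\|$ are at most $\|t1_B\|$. For the last claim, approximate the weights by multiples of $1/N$, and use each trade on the corresponding number of the $S_j$.
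\QED

From now on we assume (A4) and (A6) as well.

\begin{lemma}\label{product}
Every extreme point $w$ of $\cW$ satisfies
\begin{equation}\label{prod}
w(([z]-[d])1_A)=u_w(z)\,p_w(A)\quad\text{for all $z$ and $A$.}
\end{equation}
\end{lemma}
\proof
Choose $Z$ containing $z$. For $a\in Z$, put $m_a(A)=w(([a]-[\bot])1_A)$. These are non-negative additive set functions. We claim that
\begin{equation}\label{order}
m_\top(A)<m_\top(B)\ \Rightarrow\ m_z(A)\le m_z(B).
\end{equation}
Suppose this fails for $A,B$. Consider the trades $y_a=([a]-[\bot])(1_B-1_A)$, noting that $y_\bot=0$. Then
\[
U=\{w'\in\cW:\ w'(y_z)<w'(y_\bot),\ \ w'(y_z)<w'(y_\top)\}
\]
is an open neighborhood of $w$. By Milman's converse to the Krein--Milman theorem, the extreme point $w$ is outside the closed convex hull of $\cW-U$. So some $\xi\in\cL$ has $w(\xi)<\inf_{w'\in\cW-U}w'(\xi)$.

For small $\gamma>0$ and $a=\bot,\top$, the minimum defining $L(\xi+\gamma y_a)$ is then attained in $U$, and so exceeds $L(\xi+\gamma y_z)$. After adding a multiple of $e$ to $\xi$, we have
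\begin{equation}\label{signs}
L(\xi+\gamma y_\bot)>0,\qquad L(\xi+\gamma y_\top)>0,\qquad L(\xi+\gamma y_z)<0 .
\end{equation}
These inequalities survive positive scaling and small perturbations of $(\xi,\gamma)$. Since $\xi$ is a non-negative combination of trades, we may assume that $\xi=(x_1+\dots+x_n)/N$ and $\gamma=n'/N$, where the $x_i$ are trades, $n+n'\le N$, and $N$ is a power of $2$.

Apply Lemma~\ref{fair} to the $x_i$ and $y_a$. Put $G=S_{n+1}\cup\dots\cup S_{n+n'}$, and write $\sum_i x_i1_{S_i}=[g]-[f]$ with $f=g=\bot$ on $G$. The trade from $a_{A\cap G}f$ to $a_{B\cap G}g$ is $\sum_i x_i1_{S_i}+y_a1_G$, which is as close as we wish to $\xi+\gamma y_a$. By (\ref{signs}) and Theorem~\ref{sandwich}, it is in $\cD$ for $a=\bot,\top$, but not for $a=z$. This contradicts (A4), and proves (\ref{order}).

Now let $\alpha=m_\top(A)/m_\top(S)$. For a dyadic $\beta\in(\alpha,1]$, Lemma~\ref{fair} gives events $B$ with $(m_\top(B),m_z(B))$ arbitrarily close to $\beta\,(m_\top(S),m_z(S))$. By (\ref{order}), $m_z(A)\le\alpha\,m_z(S)$. This is also true, trivially, if $\alpha=1$. The same inequality for $\bar A$ gives equality. Thus $m_z$ is a multiple of $m_\top$ for every $z\in Z$. In particular $m_z-m_d$ is a multiple of $m_c-m_d=p_w$, and evaluation at $S$ gives (\ref{prod}).
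\QED

Let $\cM$ be the set of $w\in\cW$ that satisfy (\ref{prod}), each identified with its pair $(p_w,u_w)$. It is closed in $\cW$. It contains the extreme points, so $L(\xi)=\min_{w\in\cM}w(\xi)$. Each act $f$ defines a continuous function $\hat f(p,u)=\int u\circ f\,dp$ on $\cM$.

\begin{lemma}\label{compact}
Let $Y\subseteq F$ be a set on which the utilities in $\cM$ are uniformly bounded. Suppose the conclusion of (C3) holds, for every non-null $B$, for the acts with values in $Y$. Then the uniform closure $\cR$ of the corresponding functions $\hat f$ is convex and compact.
\end{lemma}
\proof
Convexity follows from Lemma~\ref{fair}. Let $\beta$ bound the absolute values of the functions in $\cR$, and let $\delta>0$. Use (C3) with a non-null $B$ of uniformly small probability. It follows that $\cR$ can be sorted into finitely many classes such that $\rho\le\rho'+\delta/2$ or $\rho'\le\rho+\delta/2$ for any $\rho,\rho'$ in one class.

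Take a sequence $\rho_1,\rho_2,\dots$ in $\cR$. Color each quadruple $i<j<k<l$ by the first of these cases that applies:
\[
\rho_j-\rho_i\le\rho_l-\rho_k+\delta;\qquad
\rho_l-\rho_k\le\rho_j-\rho_i+\delta;\qquad\text{neither}.
\]
By Ramsey's theorem we may pass to a subsequence on which the color is constant. It is not the third color, because for large $n$ two of the midpoints $(\rho_i+\rho_{2n+1-i})/2$, $i\le n$, lie in one class.

Put $\Delta_i=\rho_{i+1}-\rho_i$. Under either remaining color, $\Delta_{n+2}$ lies, up to $\delta$, between the average of $\Delta_1,\dots,\Delta_n$ and the average of $\Delta_{n+4},\dots,\Delta_{2n+3}$. Both sums telescope, so $|\Delta_{n+2}|\le\delta+2\beta/n$. Every sequence in $\cR$ thus has two terms within $2\delta$ of each other, and $\cR$ is totally bounded.
\QED

We can now prove the main result.

\begin{theorem}\label{main}
Let $\le$ be a relation on finite-valued acts that satisfies (C1). The following are equivalent.
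\begin{enumerate}
\item The relation satisfies (A1)--(A6), (C2) and (C3).
\item It is represented by a compact set of pairs whose probabilities all have the same null events.
\end{enumerate}
In that case all representing sets of pairs, viewed as sets of functionals on $\cL$, have the same closed convex hull $\cW$. The relation is complete iff $\cW$ consists of a single pair.
\end{theorem}
\proof
Assume 1. We have seen that the probabilities in $\cM$ are diffuse and have the same null events. By Lemma~\ref{compact} with $Y=\{c,d\}$, the functions $w\mapsto p_w(A)$ are equicontinuous on $\cM$. So $w\mapsto p_w$ is continuous for uniform convergence over events, and $\cM$ is compact as a set of pairs. Clearly $f\le g$ implies $\hat f\le\hat g$.

Suppose that $\hat f\le\hat g$ but $f\not\le g$. Choose $Z$ containing their values, and a partition on whose cells both acts are constant. Let $A$ be a non-null cell. Two applications of (A6) give events $E,E'$ such that $\bot_E f\not\le\top_{E'}g$ and $B_A=A\cap E\cap E'$ is non-null. By (R3), $\bot_{B_A}f\not\le\top_{B_A}g$. Repeat this with the modified acts and the next non-null cell. We obtain an event $B$, meeting each non-null cell in a non-null event, with $\bot_B f\not\le\top_B g$.

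A pair $(p,u)\in\cM$ gives the trade between these two acts the value
\begin{equation}\label{gain}
(\hat g-\hat f)(p,u)+\int_B\bigl(u(\top)-u\circ g+u\circ f-u(\bot)\bigr)\,dp .
\end{equation}
The first term and the integrand are non-negative. If the integral is zero, the integrand vanishes on every non-null cell, and the first term equals $u(\top)-u(\bot)\ge1$. So (\ref{gain}) is positive throughout $\cM$. Theorem~\ref{sandwich} gives $\bot_B f\le\top_B g$, a contradiction. Thus $\cM$ represents $\le$.

Assume 2. Only (C2) and (C3) need checking. Let $B$ be non-null. By compactness, $p(B)\ge\eta$ for some $\eta>0$ and all the pairs, and the utilities are uniformly bounded on each finite set. Taking a finite net of probabilities and a common refinement of partitions, we find partitions whose cells are uniformly small. This gives (C2). For $f$ with values in a finite $Z$, the functions $(p,u)\mapsto\int_{\bar B}u\circ f\,dp$ are uniformly bounded and equicontinuous. By the Arzel\`a--Ascoli theorem they fall into finitely many classes of diameter at most $\eta$. This gives (C3).

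Any representing set has a closed convex hull $\cW'\subseteq\cW$. Suppose $w\in\cW-\cW'$. Separating, and adding a multiple of $e$, we get $\xi$ with $w(\xi)<0<\min_{w'\in\cW'}w'(\xi)$. By scaling and Lemma~\ref{fair} we may take $\xi$ to be a trade. It then belongs to $\cD$, which contradicts $w(\xi)<0$. In the same way, two distinct members of $\cW$ give opposite signs to some trade, whose two acts are then incomparable. A single pair clearly defines a complete relation.
\QED

For example, the theorem covers the normal laws of the introduction, combined with any finite set of increasing utilities for money. Since beliefs and tastes enter as pairs, they may also be linked to each other.

The probabilities are all countably additive iff the following holds.
\begin{description}
\item[(MC)] If $A_n\downarrow\emptyset$ and $B$ is non-null, then $c_{A_n}d\le c_B d$ for large $n$.
\end{description}
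Necessity follows from Dini's theorem. Sufficiency follows from the existence of uniformly small non-null events.

\section{WHERE THE ALLEY IS BLIND}
In this section $F=\{c,d\}$, and the act $c_A d$ is identified with $A$.

First, (A2) cannot be weakened to Savage's P2. Let $\lambda$ be Lebesgue measure on $[0,1)$. Let $p_1$ have density $3/2$ on the left half and $1/2$ on the right half, and let $p_2$ have the reverse. Put $A\le B$ iff either $p_i(A)\le p_i(B)$ for both $i$, or $\lambda(A)+1/4\le\lambda(B)$. The admissible vectors $(p_i(B)-p_i(A))_{i=1,2}$ form a closed set that is stable under addition and contains the positive quadrant. Hence P2 and all the postulates other than (A2) hold. We have $[1/2,3/4)\le[0,1/2)$, and each of these intervals has two indifferent halves. A representation would force $[1/2,5/8)\le[0,1/4)$, which is false.

That defect was repaired by one postulate. We now show that the loss of (C3) cannot be repaired in a similar way.

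\begin{definition}
A relation on a $\sigma$-algebra is {\em regular} iff, for some non-atomic countably additive probability $\lambda$, it is represented by a set of probabilities $p$ with $\lambda/2\le p\le2\lambda$.

A postulate is {\em local} iff, for some $k$, it has the following form: any $k$ events can be supplemented by finitely many events so that a given condition holds, the condition depending only on these events, the algebra they generate, and the relation on that algebra.
\end{definition}
Universal postulates are local. So are solvability conditions, postulates in the style of P6, and every first-order sentence of the form $\forall\exists$.

\begin{theorem}\label{blind}
For every $k$ there is a relation on the Borel subsets of $[0,1)$ such that:
\begin{enumerate}
\item any $k$ events lie in a sub-$\sigma$-algebra on which the relation is regular;
\item (A1)--(A6), (C1), (C2) and (MC) hold;
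\item no finitely additive probability $p$ satisfies $A\le B\Rightarrow p(A)\le p(B)$.
\end{enumerate}
\end{theorem}
\proof
We may assume $k\ge6$. Take an even $m>16\cdot3^{2^k}$, and put
\[
V=\Bigl\{v\in\{-1,1\}^m:\sum_i v_i=0\Bigr\},\qquad T=\{-1,0,1\}^V .
\]
Define $y_i\in T$ by $y_i(v)=v_i$, so that $\sum_i y_i=0$. Let $U$ be the span of the $y_i$ in the Euclidean space $\mathbb R^V$, and let $\pi$ be the orthogonal projection onto $U^\perp$.

Suppose a combination $\sum a_iy_i$ has $j$ disjoint pairs of indices with unequal coefficients. Give opposite signs to $v$ on each pair, and reverse the pairs one at a time in the increasing direction. This produces $j+1$ distinct values. Two facts follow.
\begin{itemize}
\item Any fewer than $m$ of the $y_i$ are linearly independent.
\item A member of $U$ with at most $9$ values is a combination of at most $16$ of the $y_i$. Indeed, a maximal family of such pairs has at most $8$ members. The remaining coefficients are equal, and their common value may be subtracted from all the coefficients.
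\end{itemize}

Group the vectors $x\in T-U$ by their direction $\pi x/|\pi x|$, and choose a representative $x_0$ in each group. Every $x$ in that group is $\alpha x_0+y$, where $\alpha>0$ and $y\in U$ has at most $9$ values. For $x\in T\cap U$, put $y=x$. In both cases write $y=\sum b_iy_i$ with at most $16$ non-zero coefficients. This expression is unique, since $m>32$. Define
\[
\psi(x)=\sum_i b_i,\qquad
\varphi(x)=\sum_{v\in V}x(v)-\tfrac16|\pi x|+\eta\,\psi(x),
\]
where $\eta>0$ will be small. Note that $\varphi(y_i)=\eta$.

{\em Claim.} Let $T'$ consist of the vectors of $T$ that are constant on the blocks of a partition of $V$ into at most $2^k$ blocks. For each $x\in T'$ there is $q\in[2/3,4/3]^V$ such that $\langle q,\cdot\rangle\ge\varphi$ on $T'$, with equality at $x$.

Let $T''$ consist of $T'\cap U$ and, if $x\notin U$, the members of $T'$ in the group of $x$. Their expressions involve at most $16|T'|<m$ of the $y_i$. These $y_i$, together with $x_0$ if $x\notin U$, are linearly independent. Choose $\ell$ with $\langle\ell,y_i\rangle=1$ for these $y_i$, and with $\langle\ell,x_0\rangle=0$ if $x\notin U$. Then $\langle\ell,\cdot\rangle=\psi$ on $T''$.

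Put $\nu=\pi x/|\pi x|$, or $\nu=0$ if $x\in U$, and let $q=\mathbf 1-\nu/6+\eta\ell$. Then
\[
\langle q,x'\rangle-\varphi(x')=\tfrac16\bigl(|\pi x'|-\langle\nu,\pi x'\rangle\bigr)+\eta\bigl(\langle\ell,x'\rangle-\psi(x')\bigr).
\]
Both terms vanish on $T''$, and the first is strictly positive on $T'-T''$. There are finitely many cases, and $\ell$ does not depend on $\eta$. So one small $\eta$ proves the claim in all of them.

Take $S=V\times[0,1)$, which is Borel isomorphic to $[0,1)$, with its uniform probability $\lambda$. For events $A,B$, put $x_\tau(v)=1_B(v,\tau)-1_A(v,\tau)$, and define
\[
A\le B\iff\int_0^1\varphi(x_\tau)\,d\tau\ge0 .
\]

Given $k$ events, let $\Sigma$ be the $\sigma$-algebra generated by them and by the sets $V\times I$, with $I$ Borel. Then $\lambda$ is non-atomic on $\Sigma$. For each $\tau$, the sections of the $k$ events divide $V$ into at most $2^k$ blocks. Let $T'_\tau$ be the corresponding set of vectors. For $A,B\in\Sigma$ we have $x_\tau\in T'_\tau$.

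Consider the Borel maps $\tau\mapsto q_\tau\in[2/3,4/3]^V$ with $\langle q_\tau,\cdot\rangle\ge\varphi$ on $T'_\tau$. The pair $(T'_\tau,x_\tau)$ is a Borel function of $\tau$ with finitely many values. By the claim,
\[
\int_0^1\varphi(x_\tau)\,d\tau=\min_q\int_0^1\langle q_\tau,x_\tau\rangle\,d\tau .
\]
Once normalized, the maps $q$ are densities with respect to $\lambda$ with values in $[1/2,2]$. This proves part 1.

By part 1, the null events are those of $\lambda$-measure zero. Each of (A1)--(A6), (C1) and (C2) holds for regular relations, concerns at most six given events, and asks at most for the existence of a partition. So these postulates hold. Also $\lambda(A)\le\lambda(B)/4$ implies $A\le B$, which gives (MC). This proves part 2.

Finally, let $I$ be an interval so short that $\eta(1-|I|)+|I|\varphi(-\mathbf 1)\ge0$. The function equal to $y_i$ for $\tau\notin I$ and to $-\mathbf 1$ for $\tau\in I$ is then $1_{B_i}-1_{A_i}$ for some events $A_i\le B_i$. The sum of these $m$ functions is $-m1_{V\times I}$. A probability as in part 3 would vanish on every such $V\times I$, and finitely many of these sets cover $S$.
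\QED

\begin{corollary}
No finite list of local postulates, true of all regular relations, can replace (C3) in Theorem~\ref{main}. This remains so if (MC) is assumed and only one agreeing probability is asked for.
\end{corollary}
\proof
For $k$ large enough, part 1 of Theorem~\ref{blind} shows that its relation satisfies every postulate on the list.
\QED

This use of small substructures goes back to Scott and Suppes~\cite{SS}, and the failure of bounded cancellation on finite sets to~\cite{KPS}. For complete preferences, Savage's divisibility assumption removes that obstacle. Theorem~\ref{blind} shows that for partial preferences it does not.

\section{FURTHER RESULTS}\label{further}
\subsection{ARBITRARY ACTS}
Suppose now, with Savage and Lehmann, that every subset of $S$ is an event and every function from $S$ to $F$ is an act. We need a version of P7 in which the two acts may differ outside $A$. It is close to the dominance axiom of~\cite{GK}.
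\begin{description}
\item[(A7)] Let $A\ne\emptyset$. If $g\le f(s)_A h$ for all $s\in A$, then $g\le f_A h$. If $f(s)_A h\le g$ for all $s\in A$, then $f_A h\le g$.
\end{description}

\begin{theorem}\label{all}
Suppose $d\le z\le c$ for all $z\in F$. For a relation on all acts, the following are equivalent.
\begin{enumerate}
\item It satisfies (A1)--(A7), (C2), and (C3) with $Z=F$.
\item It is represented by a set of pairs that is compact for uniform convergence of both $p$ and $u$, and whose probabilities have the same null events.
\end{enumerate}
\end{theorem}
\proof
All utilities take values in $[0,1]$. That 2 implies 1 is proved as before, (A7) being true of each pair.

Assume 1. By (A3) and (A7), $d_A h\le f_A h\le c_A h$ for all acts. So the null events are the same for all acts as for finite-valued ones. Let $\cM$ be the set constructed for the finite-valued acts. By Lemma~\ref{compact} with $Y=F$, the set $\cR$ is compact, hence equicontinuous. It contains the functions $p(A)$ and $u(z)$, so $\cM$ is compact in the required sense.

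It also follows that, for any act $f$ and $\varepsilon>0$, there is a partition on whose cells every $u\circ f$ varies by at most $\varepsilon$. A {\em sample} of $f$ takes, on each cell, a single value that $f$ takes there. Each sample $f'$ has $|\hat f'-\hat f|\le\varepsilon$. So $\hat f\in\cR$.

By (A7), applied one cell at a time, an act below all samples of $f$ is below $f$, and likewise above. Hence, for finite-valued $h$, $\hat h<\hat f$ on $\cM$ implies $h\le f$, and $\hat f<\hat h$ on $\cM$ implies $f\le h$. Taking $\hat h$ close to $(\hat f+\hat g)/2$, we obtain for all acts
\begin{equation}\label{strict}
\hat f<\hat g\text{ on }\cM\ \Rightarrow\ f\le g .
\end{equation}

Suppose $f\le g$, and put $J(A)=\int_A(u\circ g-u\circ f)\,dp$. Given $\varepsilon\in(0,1/2)$, take $B$ with $0<\eta\le p(B)\le\varepsilon$ on $\cM$. Lemma~\ref{fair}, applied to close samples, splits $\bar B$ into non-null events $H,H'$ with $|J(H)-J(H')|<\eta$ on $\cM$. List acts by their values on $B,H,H'$. Then
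\[
(d,f,f)\le(c,g,g)\quad\text{and}\quad(d,f,g)\le(c,g,f),
\]
the first because $f\le g$ and the second by (\ref{strict}). By (A2), the acts $f_*=(d,f,l)$ and $g_*=(c,g,l)$ satisfy $f_*\le g_*$ for any $l$.

Let $l$ take each of $c$ and $d$ on a non-null part of $H'$. Then $\hat f_*$ and $\hat g_*$ lie strictly between $0$ and $1$. For $0<\gamma<1$, approximate the members $(1-\gamma)\hat f_*$ and $(1-\gamma)\hat g_*+\gamma$ of $\cR$ closely by $\hat h$ and $\hat k$, with $h,k$ finite-valued. Then $h\le f_*\le g_*\le k$, so $\hat h\le\hat k$. In the limit $\hat f_*\le\hat g_*$, which gives $J(H)\ge-\varepsilon$. Hence $J(S)\ge-4\varepsilon$. As $\varepsilon$ is arbitrary, $\hat f\le\hat g$.

Conversely, suppose $\hat f\le\hat g$ but $f\not\le g$. Take a partition on whose cells every $u\circ f$ and $u\circ g$ varies by at most $1/4$. Construct $B$ as in the proof of Theorem~\ref{main}, with $\bot=d$ and $\top=c$. If the integral in (\ref{gain}) is zero, then $u\circ g-u\circ f\ge1/2$ on every non-null cell. So (\ref{gain}) is again positive on $\cM$, and (\ref{strict}) gives a contradiction.
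\QED

\subsection{UTILITY FOR GENERALIZED QUALITATIVE PROBABILITY}
Lehmann uses one relation $\le_A$ for each event $A$, so that one may condition on negligible events. Theorem~\ref{main} gives a utility theory for such structures. In this subsection acts are finite-valued, and $A$ is called {\em non-trivial} if $\le_A$ does not relate all pairs of acts.

\begin{corollary}
Let the relations $\le_A$ satisfy (Q1)--(Q6) of~\cite{Lehmann}. Suppose that, for each non-trivial $A$, the relation $\le_A$ satisfies (A1)--(A6) and (C1)--(C3). Then it is represented by a compact set $\cM_A$ of pairs with $p(A)=1$, and the following hold.
\begin{enumerate}
\item If $A\cup B$ is non-trivial, $A$ is not more plausible than $B$ iff $p(A)\le p(B)$ throughout $\cM_{A\cup B}$.
\item Let $A\subseteq D$ be non-trivial events. If $A$ is negligible compared to $D-A$, then $p(A)=0$ throughout $\cM_D$. Otherwise $p(A)>0$ throughout $\cM_D$, and the conditioned pairs $(p(\cdot\mid A),u)$ represent $\le_A$.
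\end{enumerate}
\end{corollary}
\proof
Apply Theorem~\ref{main}. By (Q2), $\bar A$ is null for $\le_A$. Part 1 holds because plausibility compares bets with prizes $a<b$, every utility has $u(a)\le u(b)$, and the inequality is strict for $d,c$.

If $A$ is negligible compared to $D-A$, it is null for $\le_D$. Otherwise (Q2)--(Q4) give $f\le_A g\iff f_A h\le_D g_A h$. So $A$ is not null for $\le_D$, and part 2 follows.
\QED

Some questions remain open. The proof uses (C1) to obtain $\bot$ and $\top$, and (C2) forces the probabilities to share their null events. I do not know the right postulates when these restrictions are removed. Nor do I know whether (C3) can be weakened to say only that every infinite set of $Z$-valued acts contains two that are comparable up to the given tolerance.

\end{document}
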